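\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[An energy proof of uniqueness for conical $F$ self-shrinkers]{An energy proof of uniqueness for conical self-shrinkers of degree-one curvature flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a symmetric function of the principal curvatures, homogeneous of degree one, with $\partial_i f>0$, and let $\C$ be a regular cone in $\R^{n+1}$. Guo proved that two $f$ self-shrinkers asymptotic to $\C$ agree outside a ball, provided that the linearization of $f$ varies slowly along $\C$. We give a short proof, which does not need this proviso. It rests on one differential inequality for an energy on cross-sections, of the kind introduced by Kato. It uses no parabolic theory, Carleman inequality or frequency function, and quotes no unique continuation theorem.
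\end{abstract}
\maketitle

\section{Introduction}

Consider a regular cone $\C^n\subset\R^{n+1}$ and a hypersurface $\Sigma$ with
\[
H+\tfrac12X\cdot N=0,\qquad \varrho\Sigma\to\C\quad\text{as }\varrho\searrow0,
\]
that is, an asymptotically conical self-shrinker of the mean curvature flow. Wang \cite{W} showed that $\C$ determines $\Sigma$ outside a ball. She passes to the flow $\sqrt{-t}\,\Sigma$, which reaches the cone at $t=0$, and adapts the backward uniqueness argument of \cite{ESS}: one Carleman inequality gives Gaussian decay for the difference of two such flows, and a second shows that the difference vanishes. Bernstein \cite{B} later found an elliptic proof. It uses two frequency functions for the drift Laplacian, whose decay is improved by iteration, and it gives sharp asymptotics as well. Khan \cite{Kh} carried the frequency method to higher codimension, and Liu \cite{L} carried the Carleman method to the cones $\C\times\R^k$.

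Replacing $H$ by an elliptic degree-one function $f$ of the principal curvatures leads to the flows studied by Andrews \cite{A}, whose self-shrinkers satisfy
\[
f(\kappa_1,\dots,\kappa_n)+\tfrac12X\cdot N=0 .
\]
Guo \cite{G} extended Wang's theorem and method to this equation. The linearized operator now has variable coefficients even at infinity, and his global Carleman inequality requires their gradient along $\C$ to be small. For the higher mean curvatures, Alencar, Batista and Silva Neto \cite{ABS} recently obtained uniqueness by reduction to Bernstein's theorem, when the link of $\C$ has constant principal curvatures.

This paper gives a direct proof of Guo's theorem, without the smallness assumption. With $r=e^s$ the radius and $\theta$ a point of the link $\Gamma$, the rescaled difference $h$ of two shrinkers solves, up to error terms,
\[
\alpha(\theta)\,\partial_s^2h+\Div_\Gamma\big(B(\theta)\nabla_\Gamma h\big)=\tfrac12e^{2s}\,\partial_sh .
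\]
No mixed derivative appears, because the rays of a cone are lines of curvature. We multiply $h$ by an increasing weight and test the equation against the radial derivative. Since $\alpha$ and $B$ do not depend on $s$, their oscillation along $\Gamma$ does no harm, and the large drift has a favorable sign. The result is an energy on cross-sections which, once positive, cannot decrease. A steep weight makes it positive on any cross-section where $h\not\equiv0$, while a bounded weight makes it tend to zero at infinity. One weight does both, so $h$ vanishes.

This scheme is due to Kato \cite{K}, who used it to bound solutions of the reduced wave equation from below; see \cite{IU} for variable coefficients. The identity behind it is of Rellich type, as is the one used in \cite{B}, and convexifying the weight to absorb errors is a standard device from Carleman estimates. The preliminary decay estimate is obtained by integrating the equation, as in \cite{W,G}. Our contribution is to apply Kato's scheme to the shrinker equation with a bounded weight, which removes the need to prove rapid decay first.

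Section 2 contains the definitions and the statement, Theorem \ref{main}.

In Section 3 we write both shrinkers as graphs over the cone and find the linear inequality satisfied by their difference (Proposition \ref{dev}).

In Section 4 we prove the energy inequality (Lemma \ref{energy}) and use it twice. One weight gives uniqueness outside a ball (Theorem \ref{outside}), and another describes the region where the shrinkers overlap (Theorem \ref{overlap}).

\section{Assumptions and main results}

The setting is that of \cite{G}. Hypersurfaces are oriented by a unit normal $N$ and may have boundary. The Weingarten map is $A^\#=-dN$.

\begin{defn}[Regular cone]
A regular cone is a smooth, oriented, properly embedded hypersurface $\C$ of $\R^{n+1}\setminus\{0\}$ that is invariant under dilations. Its link $\Gamma=\C\cap\mathbb S^n$ is a closed manifold, possibly disconnected. Its unit normal $\nu$ is constant along rays.
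\end{defn}

\begin{defn}[Asymptotic cone]\label{asym}
A $C^k$ hypersurface $\Sigma$ is $C^k$ asymptotic to $\C$ at infinity if $\varrho\Sigma\to\C$ in $C^k_{\rm loc}(\R^{n+1}\setminus\{0\})$ as $\varrho\searrow0$, as oriented hypersurfaces and with multiplicity one.
\end{defn}

\begin{defn}[Curvature function]
Let $\Omega$ be an open set of $n\times n$ matrices, invariant under conjugation and positive scaling, that contains the Weingarten maps of $\C$. We fix $F\in C^3(\Omega)$, invariant under conjugation and homogeneous of degree one, such that $f(\lambda_1,\dots,\lambda_n)=F(\operatorname{diag}(\lambda_1,\dots,\lambda_n))$ satisfies $\partial_if>0$ for every $i$.
\end{defn}

If $S\in\Omega$ is symmetric, with orthonormal eigenbasis $e_1,\dots,e_n$, then
\begin{equation}\label{DF}
DF(S)[Q]=\sum_i\partial_if\;Qe_i\cdot e_i .
\end{equation}
Indeed, conjugation by the reflections $e_i\mapsto-e_i$ fixes $S$, so the off-diagonal entries of $Q$ do not contribute.

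\begin{defn}[$F$ self-shrinker]
A hypersurface is an $F$ self-shrinker if $A^\#\in\Omega$ and $F(A^\#)+\frac12X\cdot N=0$ at each of its points $X$.
\end{defn}

\begin{thm}[Uniqueness of conical $F$ self-shrinkers]\label{main}
Let $\Sigma$ and $\tilde\Sigma$ be properly embedded $F$ self-shrinkers, both $C^5$ asymptotic to $\C$ at infinity. Then
\[
\Sigma\setminus B_R=\tilde\Sigma\setminus B_R\qquad\text{for some }R\ge1 .
\]
Furthermore, the set $\Sigma^0$ of points of $\Sigma\cap\tilde\Sigma$ near which the two oriented hypersurfaces coincide is a nonempty hypersurface, and $\partial\Sigma^0\subseteq\partial\Sigma\cup\partial\tilde\Sigma$.
\end{thm}

\begin{rem}
This is \cite[Theorem 2.5]{G} with the hypothesis $\varkappa\le6^{-4}\lambda^3$ deleted. There $\lambda$ is an ellipticity constant for $F$ near the curvatures of $\C$, and $\varkappa$ is the supremum of $|\nabla_\C(DF(A^\#_\C))|$ on $\C\cap(B_3\setminus\bar B_{1/3})$. As in \cite{G}, the radius $R$ may depend on both hypersurfaces. Our conventions on multiplicity and orientation are those used in the proofs there; orientation matters because $F$ need not be odd.
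\end{rem}

\section{The deviation of two $F$ self-shrinkers as a function on a cylinder}

Give $\R\times\Gamma$, with points $(s,\theta)$, the product metric. Norms, $\nabla$ and $\Div$ refer to this metric, for which $\partial_s$ and $ds$ are parallel. By the graph of a function $w$ we mean the hypersurface
\begin{equation}\label{graph}
X(s,\theta)=e^s\big(\theta+w(s,\theta)\,\nu(\theta)\big),
\end{equation}
oriented so that $N\cdot\nu>0$. Dilating the graph translates $w$ in $s$. Definition \ref{asym} therefore says that, outside bounded sets, $\Sigma$ and $\tilde\Sigma$ are the graphs of $C^5$ functions $w$ and $\tilde w$ on a half-cylinder, with
\begin{equation}\label{small}
\sup_{\{s\}\times\Gamma}\big(|\nabla^kw|+|\nabla^k\tilde w|\big)\to0\quad\text{as }s\to\infty,\qquad0\le k\le5 .
\end{equation}
We call $h=\tilde w-w$ the deviation, and write $j^2w=(w,\nabla w,\nabla^2w)$.

\begin{lem}\label{equation}
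There is a $C^3$ function $G(\theta,z,p,q)$, independent of $s$ and defined for all small $2$-jets $(z,p,q)$, such that for large $s$ both $w$ and $\tilde w$ solve
\begin{equation}\label{eq}
\tfrac12e^{2s}\,\partial_sw=G(\theta,j^2w).
\end{equation}
The symmetric tensor $a_0=\frac{\partial G}{\partial q}(\theta,0)$ is positive definite and has $\partial_s$ as an eigenvector.
\end{lem}

\begin{proof}
By \eqref{graph}, $N$ and $e^sA^\#$ are smooth functions of $(\theta,j^2w)$ alone, as long as $j^2w$ is small. The vector $\partial_sX=X+e^s(\partial_sw)\nu$ is tangent to the graph, so
\[
X\cdot N=-e^s(\partial_sw)\,\nu\cdot N .
\]
Since $F(A^\#)=e^{-s}F(e^sA^\#)$, the shrinker equation is \eqref{eq} with
\[
G=\frac{F(e^sA^\#)}{\nu\cdot N}.
\]
At a jet $(0,0,q)$ we have $N=\nu$ and $e^sA^\#=A^\#_\C(\theta)+q$, where $\partial_s$ is identified with the radial unit vector. By \eqref{DF}, $a_0=\sum_i\partial_if\,e_i\otimes e_i$ for any orthonormal principal basis of $\C$ at $\theta$. As $\nu$ is constant along rays, we may take $e_n=\partial_s$.
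\end{proof}

To a positive definite symmetric tensor $a=(a^{ij})$ on the cylinder we attach the function and the vector field
\[
\alpha=a(ds,ds),\qquad Z=\alpha^{-1}a(ds,\cdot).
\]
Thus $Zs=1$, and $a(ds,dv)=\alpha Zv$ for every function $v$. We write $a\,dv$ for the vector field $a(dv,\cdot)$.

\begin{prop}\label{dev}
Let $\mu=\frac12e^{2s}$. There are a constant $K\ge1$ and a symmetric $C^1$ tensor $a$ such that, for all large $s$,
\begin{gather}
K^{-1}\le a\le K,\label{H1}\\
|\nabla Z|+|\nabla_Za|\le K/\mu,\label{H2}\\
|\Div(a\,dh)-\mu Zh|\le K\big(|h|+|\nabla h|\big).\label{H3}
\end{gather}
Moreover $|h|+|\nabla h|\le Ke^{-2s}$.
\end{prop}

\begin{proof}
By \eqref{small}, the function $G(\theta,j^2w)$ and its derivatives up to order three are bounded. So \eqref{eq} gives $\partial_s\nabla^kw=O(e^{-2s})$ for $k\le3$, and likewise for $\tilde w$. Integrating from $s$ to $\infty$ and using \eqref{small} again,
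\begin{equation}\label{decay}
|\nabla^kw|+|\nabla^k\tilde w|=O(e^{-2s}),\qquad0\le k\le3 .
\end{equation}
This proves the last assertion. Subtracting the two equations \eqref{eq} yields
\begin{equation}\label{linear}
\mu\,\partial_sh=a^{ij}\nabla^2_{ij}h+O(|h|+|\nabla h|),\qquad
a=\int_0^1\frac{\partial G}{\partial q}\big(\theta,j^2(w+\sigma h)\big)\,d\sigma .
\end{equation}
As $\partial G/\partial q$ is $C^2$, \eqref{decay} implies
\[
|a-a_0|+|\nabla(a-a_0)|=O(1/\mu).
\]
This gives \eqref{H1}, and also $\nabla a=O(1)$ and $\nabla_{\partial_s}a=O(1/\mu)$, since $a_0$ is independent of $s$. By Lemma \ref{equation}, the vector field attached to $a_0$ is the parallel field $\partial_s$. Hence
\[
|Z-\partial_s|+|\nabla Z|=O(1/\mu),
\]
and \eqref{H2} follows. Finally, replacing $\mu\,\partial_sh$ by $\mu Zh$ and $a^{ij}\nabla^2_{ij}h$ by $\Div(a\,dh)$ in \eqref{linear} costs only $O(|\nabla h|)$. This is \eqref{H3}.
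\end{proof}

\section{An energy inequality and uniqueness of $F$ self-shrinkers}

We begin in a linear setting that covers both parts of Theorem \ref{main}. Let $\Gamma$ be any closed Riemannian $(n-1)$-manifold, $I$ an interval, and $\mu\ge1$ a $C^1$ function on $I$. Suppose that $a\in C^1$ and $h\in C^2$ satisfy \eqref{H1}--\eqref{H3} on $I\times\Gamma$. A prime denotes $d/ds$.

Given a smooth function $\phi(s)$ with $\psi=\phi'>0$, put
\[
v=e^\phi h,\qquad W=\alpha\psi^2+\mu\psi,
\]
and define the energy
\[
E(s)=\int_{\{s\}\times\Gamma}\Big(2\alpha(Zv)^2+Wv^2-a(dv,dv)\Big).
\]
Since $dv=e^\phi(dh+\psi h\,ds)$, we can also write
\begin{equation}\label{expand}
E=e^{2\phi}\int_{\{s\}\times\Gamma}\Big(2\alpha\psi^2h^2+\psi\,(\mu h^2+2\alpha hZh)+2\alpha(Zh)^2-a(dh,dh)\Big).
\end{equation}
For fixed $s$ the integral is a quadratic polynomial in $\psi(s)$, with leading coefficient $2\int\alpha h^2$. Therefore
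\begin{equation}\label{start}
\text{if $h(s_0,\cdot)\not\equiv0$, then $E(s_0)>0$ whenever $\psi(s_0)$ is large enough.}
\end{equation}

\begin{lem}[Energy inequality]\label{energy}
There is $C_0=C_0(n,K)>0$ with the following property. Suppose that on $I\times\Gamma$
\begin{equation}\label{weight}
\mu+\psi\ge C_0,\qquad
2\alpha\psi\psi'+(\mu\psi)'\ge C_0\Big(\frac{1+\psi^2}{\mu}+\psi+\frac{(\psi')^2}{\psi}\Big).
\end{equation}
If $E(s_0)>0$, then $E(s)\ge E(s_0)$ for all $s\ge s_0$ in $I$.
\end{lem}

\begin{proof}
All constants below depend only on $n$ and $K$. By \eqref{H2}, both $\Div Z$ and $Z\alpha=(\nabla_Za)(ds,ds)$ are $O(1/\mu)$. From $a\,dh=e^{-\phi}(a\,dv-\alpha\psi vZ)$ we get
\[
e^\phi\big(\Div(a\,dh)-\mu Zh\big)=\Div(a\,dv)+Wv-(2\alpha\psi+\mu)Zv-\Div(\alpha\psi Z)\,v .
\]
As $\Div(\alpha\psi Z)=O(\psi+|\psi'|)$, the inequality \eqref{H3} becomes
\begin{equation}\label{conj}
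\begin{gathered}
\Div(a\,dv)+Wv=(2\alpha\psi+\mu)Zv+\mathcal R,\\
|\mathcal R|\le C\big(|\nabla v|+(1+\psi+|\psi'|)|v|\big).
\end{gathered}
\end{equation}

Consider the $C^1$ vector field
\[
J=2(Zv)\,a\,dv+\big(Wv^2-a(dv,dv)\big)Z .
\]
The integrand of $E$ is $ds(J)$, so the divergence theorem on $\Gamma$ gives $E'=\int_{\{s\}\times\Gamma}\Div J$. By the product rule and the symmetry of $\nabla^2v$,
\begin{align*}
\Div J={}&2(Zv)\big(\Div(a\,dv)+Wv\big)+(ZW)v^2\\
&+2a^{ij}(\nabla_iZ^k)\nabla_jv\nabla_kv-(\nabla_Za)(dv,dv)+\big(Wv^2-a(dv,dv)\big)\Div Z .
\end{align*}
We estimate the terms in turn. By \eqref{H1} and \eqref{H2}, the second line is at least $-\frac C\mu\big(a(dv,dv)+Wv^2\big)$. Next,
\[
ZW=2\alpha\psi\psi'+(\mu\psi)'+(Z\alpha)\psi^2\ge2\alpha\psi\psi'+(\mu\psi)'-\frac C\mu W .
\]
For the first term, \eqref{conj} and Young's inequality give
\begin{align*}
2(Zv)\big(\Div(a\,dv)+Wv\big)&\ge(\alpha\psi+\mu)(Zv)^2-\frac{\mathcal R^2}{\alpha\psi+\mu},\\
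\frac{\mathcal R^2}{\alpha\psi+\mu}&\le\frac C\mu\big(a(dv,dv)+(1+W)v^2\big)+C\,\frac{(\psi')^2}{\psi}\,v^2 .
\end{align*}
Altogether, for some $C_1=C_1(n,K)>0$,
\begin{align*}
\Div J\ge{}&(\alpha\psi+\mu)(Zv)^2+\Big(2\alpha\psi\psi'+(\mu\psi)'-C_1\frac{(\psi')^2}{\psi}\Big)v^2\\
&-\frac{C_1}\mu\big(a(dv,dv)+(1+W)v^2\big).
\end{align*}
Substitute $a(dv,dv)=2\alpha(Zv)^2+Wv^2-ds(J)$ and integrate over $\{s\}\times\Gamma$:
\begin{align*}
E'-\frac{C_1}\mu E\ge{}&\int\Big(\alpha\psi+\mu-\frac{2C_1\alpha}\mu\Big)(Zv)^2\\
&+\int\Big(2\alpha\psi\psi'+(\mu\psi)'-C_1\frac{(\psi')^2}{\psi}-C_1\frac{1+2W}{\mu}\Big)v^2 .
\end{align*}
With $C_0=2K^2C_1$, both integrands are nonnegative by \eqref{weight}. Thus $E'\ge C_1E/\mu$, and the lemma follows.
\end{proof}

We return to the shrinkers $\Sigma$ and $\tilde\Sigma$ of Theorem \ref{main}.

\begin{thm}\label{outside}
The deviation $h$ vanishes for all large $s$. Consequently $\Sigma\setminus B_R=\tilde\Sigma\setminus B_R$ for some $R\ge1$.
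\end{thm}

\begin{proof}
We use Proposition \ref{dev}, writing $r=e^s\ge2$ and $\mu=r^2/2$. For $\tau\ge2$ choose the weight
\[
e^\phi=\Big(\frac{r+1}{r+\tau}\Big)^{\tau}\le1 .
\]
Then
\[
\psi=\frac{\tau(\tau-1)\,r}{(r+1)(r+\tau)},\qquad\frac{\psi'}{\psi}=\frac1{r+1}-\frac r{r+\tau},
\]
so that $\frac1{4r}\le\psi\le\tau$ and $|\psi'|\le\psi$. In particular $\psi r/(r+\tau)\le r$ and $(\mu\psi)'=\mu(2\psi+\psi')\ge\mu\psi$. It follows that
\begin{align*}
2\alpha\psi\psi'+(\mu\psi)'&\ge\frac{\psi^2}{Kr}+\Big(\frac{r^2}2-2Kr\Big)\psi,\\
\frac{1+\psi^2}{\mu}+\psi+\frac{(\psi')^2}{\psi}&\le\frac{2\psi^2}{r^2}+10\,\psi .
\end{align*}
Hence \eqref{weight} holds as soon as $r\ge2KC_0$ and $r^2/2-2Kr\ge10\,C_0$. We can therefore fix $s_1$, \emph{independent of $\tau$}, such that Lemma \ref{energy} applies on $I=[s_1,\infty)$.

Suppose that $h(s_0,\cdot)\not\equiv0$ for some $s_0\ge s_1$. Since $\psi(s_0)\to\infty$ as $\tau\to\infty$, \eqref{start} lets us fix $\tau$ with $E(s_0)>0$. Then $E(s)\ge E(s_0)$ for all $s\ge s_0$. But $e^\phi\le1$, $\psi\le\tau$ and $|h|+|\nabla h|\le Kr^{-2}$, so \eqref{expand} gives $E(s)=O(r^{-2})$ as $s\to\infty$. This is a contradiction.

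Thus $\Sigma$ and $\tilde\Sigma$ have the same graph over $[s_1,\infty)\times\Gamma$. What remains of each is bounded, and we take $B_R$ to contain both remainders.
\end{proof}

The second part of Theorem \ref{main} is a matter of local unique continuation, which is classical \cite{Ar}. It also follows from Lemma \ref{energy}, now with $\mu=1$.

\begin{thm}\label{overlap}
The set $\Sigma^0$ is a nonempty hypersurface with $\partial\Sigma^0\subseteq\partial\Sigma\cup\partial\tilde\Sigma$.
\end{thm}

\begin{proof}
By definition $\Sigma^0$ is open in $\Sigma$, and by Theorem \ref{outside} it is nonempty. Let $\hat X\notin\partial\Sigma\cup\partial\tilde\Sigma$ be a limit of points of $\Sigma^0$. We must show that $\hat X\in\Sigma^0$.

By properness, $\hat X$ is an interior point of both hypersurfaces. By continuity, they have the same normal and the same Weingarten map there. Near $\hat X$ they are thus Euclidean graphs of $C^5$ functions $u,\tilde u$ over their common tangent plane, with the same $2$-jet at $x=0$. Both solve $\mathcal G(x,u,Du,D^2u)=0$, where $\mathcal G=F(A^\#)+\frac12X\cdot N$ is $C^3$ near that jet. At that jet $\partial\mathcal G/\partial q=DF(A^\#(\hat X))$, which is positive definite by \eqref{DF}. Subtracting as in \eqref{linear}, we find that $h=\tilde u-u$ satisfies
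\begin{equation}\label{local}
|b^{ij}D_{ij}h|\le C\big(|h|+|Dh|\big)
\end{equation}
on a small closed ball $\bar B^n_{3\rho}(0)$, where $b$ is $C^1$, symmetric and positive definite.

Since $\hat X$ is a limit of points of $\Sigma^0$, the function $h$ vanishes on some ball $B^n_{2\varepsilon}(y)$ with $|y|<\rho$ and $0<\varepsilon<\rho$. Introduce polar coordinates
\[
x=y+e^{-s}\theta,\qquad\theta\in\mathbb S^{n-1},\qquad s\in I=[-\log(2\rho),\,-\log\varepsilon],
\]
and let $a$ be the tensor $b$ in these coordinates. The cylinder $I\times\mathbb S^{n-1}$ is compact, so \eqref{local} gives \eqref{H1}--\eqref{H3} with $\mu=1$ and some $K$; the term $Zh$ is absorbed into the right side of \eqref{H3}.

Take $\psi=\tau e^{Ls}$ with $L=KC_0$. Then $2\alpha\psi\psi'\ge2C_0\psi^2$, so \eqref{weight} holds provided that $\psi\ge C_0$ and $\psi^2\ge1+(1+L^2)\psi$ on $I$. This is the case for all large $\tau$. If $h(s_0,\cdot)\not\equiv0$ for some $s_0\in I$, then \eqref{start} and Lemma \ref{energy} give $E(-\log\varepsilon)>0$ for large $\tau$. That is impossible, since $h$ vanishes near $s=-\log\varepsilon$. Hence $h=0$ on $B^n_{2\rho}(y)\supset B^n_\rho(0)$, and $\hat X\in\Sigma^0$.
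\end{proof}

Theorems \ref{outside} and \ref{overlap} together prove Theorem \ref{main}.

\begin{rem}[Other degrees]
The degree of $F$ was used only in Lemma \ref{equation}. If $F$ is homogeneous of degree $m>0$, the same computation gives $\frac12e^{(m+1)s}\partial_sw=G(\theta,j^2w)$. In the variable $\frac{m+1}2s$ this is again an equation of the form \eqref{eq}, with $a_0$ positive definite and the axial direction an eigenvector. So Theorem \ref{main} holds for every degree $m>0$. In particular it applies to shrinking ends of the $m$-th mean curvature flow over any regular cone whose principal curvatures lie in the open G\r{a}rding cone. Uniqueness over such general links was left open in \cite{ABS}.
\end{rem}

\begin{thebibliography}{ABS}

\bibitem[ABS]{ABS} H. Alencar, M. Batista and G. Silva Neto, \emph{Asymptotically conical shrinking ends of the $r$-mean curvature flow: rotational construction and uniqueness}, arXiv:2610.14227.

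\bibitem[A]{A} B. Andrews, \emph{Contraction of convex hypersurfaces in Euclidean space}, Calc. Var. Partial Differential Equations \textbf{2} (1994), 151--171.

\bibitem[Ar]{Ar} N. Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. (9) \textbf{36} (1957), 235--249.

\bibitem[B]{B} J. Bernstein, \emph{Asymptotic structure of almost eigenfunctions of drift Laplacians on conical ends}, Amer. J. Math. \textbf{142} (2020); arXiv:1708.07085.

\bibitem[ESS]{ESS} L. Escauriaza, G. Seregin and V. \v{S}ver\'ak, \emph{Backward uniqueness for parabolic equations}, Arch. Ration. Mech. Anal. \textbf{169} (2003), 147--157.

\bibitem[G]{G} S.-H. Guo, \emph{Uniqueness of self-shrinkers to the degree-one curvature flow with a tangent cone at infinity}, arXiv:1604.08577.

\bibitem[IU]{IU} T. Ikebe and J. Uchiyama, \emph{On the asymptotic behavior of eigenfunctions of second-order elliptic operators}, J. Math. Kyoto Univ. \textbf{11} (1971), 425--448.

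\bibitem[K]{K} T. Kato, \emph{Growth properties of solutions of the reduced wave equation with a variable coefficient}, Comm. Pure Appl. Math. \textbf{12} (1959), 403--425.

\bibitem[Kh]{Kh} I. Khan, \emph{Uniqueness of asymptotically conical higher codimension self-shrinkers and self-expanders}, arXiv:2005.07611.

\bibitem[L]{L} Y. Liu, \emph{Uniqueness of self-shrinking ends asymptotic to a cylindrical cone}, arXiv:2611.02303.

\bibitem[W]{W} L. Wang, \emph{Uniqueness of self-similar shrinkers with asymptotically conical ends}, J. Amer. Math. Soc. \textbf{27} (2014), 613--638.

\end{thebibliography}

\end{document}
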